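# A short proof that monotone stochastic differential equations generate semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheutzow and Schulze proved that a stochastic differential equation satisfying a one-sided Lipschitz condition and an exponential moment bound generates a jointly continuous semiflow. We deduce this theorem, and their strong completeness theorem, from a single estimate in a truncated path metric. The argument needs no stochastic Gronwall lemma, no cut-off equations and no local semiflow. Their local theorem then follows from the global one. A separate argument shows that the semiflow exists under their hypotheses for strong completeness, which answers a question they left open.

## 1. Results

### Setting

The setting is that of [SS]. On a filtered probability space satisfying the usual conditions, consider

$$dX_t=b(X_t)\,dt+M(dt,X_t)\qquad\text{in }\mathbb R^d. \tag{1}$$

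Here $b$ is continuous, each $M(\cdot,x)$ is a continuous martingale starting at $0$, and $[M(\cdot,x),M(\cdot,y)]_t=t\,a(x,y)$ with $a$ deterministic and continuous. Put $\mathcal A(x,y)=a(x,x)-a(x,y)-a(y,x)+a(y,y)$, and let $\|\cdot\|$ denote the operator norm. Throughout we assume:

**(H)** For some $\mu\ge0$ and some continuous nondecreasing $f:[0,\infty)\to(0,\infty)$,
$$Q(x,y):=2\langle b(x)-b(y),x-y\rangle+\operatorname{tr}\mathcal A(x,y)+\mu\|\mathcal A(x,y)\|\le f(|x|\vee|y|)\,|x-y|^2\quad\text{for all }x,y.$$

Condition $(\mathrm A_{\mu,\mathrm{loc}})$ of [SS] says exactly that (H) holds for some $f$. Write $X^{s,x}$ for the solution started from $x$ at time $s$. The global results also assume:

**(E)** Each $X^{s,x}$ exists for all time, and there are $\gamma,t_0>0$ such that for every $R$,
$$\sup_{|x|\le R}\ \sup_{t\le t_0}\ \mathbf E\,e^{\gamma f(|X^{0,x}_t|)}<\infty .$$

The equation is *strongly complete* if $X^{0,x}_t$ has a version continuous on $[0,\infty)\times\mathbb R^d$. It has a *local semiflow* if it has unique maximal solutions, and these have a measurable version $\varphi_{s,t}(x)$, $s\le t<\Theta(s,x)$, such that for every $\omega$:

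1. the explosion time $\Theta(s,x)\in(s,\infty]$ is lower semicontinuous;
2. $\varphi$ is continuous in $(s,t,x)$, and $\varphi_{s,s}=\mathrm{id}$;
3. for $s\le t\le u$, we have $u<\Theta(s,x)$ if and only if $t<\Theta(s,x)$ and $u<\Theta(t,\varphi_{s,t}(x))$, and then $\varphi_{s,u}(x)=\varphi_{t,u}(\varphi_{s,t}(x))$;
4. $|\varphi_{s,t}(x)|\to\infty$ as $t\uparrow\Theta(s,x)$ whenever $\Theta(s,x)<\infty$.

The semiflow is *global* if $\Theta\equiv\infty$.

### Previous results

Scheutzow and Schulze [SS] proved the following (numbering as in the arXiv version):

- Theorem 2.2: strong completeness, with Hölder continuity, under (E) when $\mu>d-2$;
- Theorem 2.4: a local semiflow when $\mu>d+2$;
- Theorem 2.5: a global semiflow under (E) when $\mu>d+2$.

They left open whether Theorem 2.5 holds under the hypotheses of Theorem 2.2. The semiflow theorems are used with the same threshold in [LSV], and I know of no later improvement or simpler proof. Other criteria for strong completeness, with finite-dimensional noise, are given in [Li, CL, CHJ, HHM].

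### What is proved here

**Theorem A.** Assume (H) and (E).

(a) If $\mu>d-2$, then (1) is strongly complete. For any continuous version $\varphi$, any $T>0$ and any $q\in(d,\mu+2)$, the map $x\mapsto\varphi_{0,\cdot}(x)\in C([0,T],\mathbb R^d)$ is almost surely Hölder continuous of order $1-d/q$ on bounded sets.

(b) If $\mu>d$, then (1) has a global semiflow.

**Theorem B.** If (H) holds with $\mu>d$, then (1) has a local semiflow.

**Theorem C.** Theorems A(b) and B remain true for every $\mu\ge 0$ with $\mu>d-2$.

Theorems A and B contain the three theorems of [SS]. The Hölder assertion there must also be read on bounded sets, as the case $\varphi=\mathrm{id}$ shows.

### What is new

To reach the global semiflow, [SS] cut off the coefficients and solve the cut-off equations. They prove a moment estimate in $(s,t,x)$ for these equations and glue the resulting semiflows into a local one. They then exclude explosion by a separate strong completeness theorem. The estimates rest on the stochastic Gronwall lemma of [S].

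We instead compare whole paths of the original equation in the metric $1\wedge\sup_t|w_t-w'_t|$. The truncation lets us vary the initial time using only local boundedness of the coefficients, so the detour through cut-off equations disappears. Using whole paths removes $t$ as a parameter, which lowers the threshold from $d+2$ to $d$. The maximal inequality for nonnegative supermartingales replaces the stochastic Gronwall lemma.

Sections 2 and 3 are the entire proof of the main result, Theorem A. Section 4 deduces Theorem B. Section 5 is not needed for the theorems of [SS]. It proves Theorem C by a maximal inequality for Jacobians (Lemma 5), which I believe is new.

Several ingredients are borrowed. The Itô computation in Lemma 1, the use of Hölder's and Jensen's inequalities on short intervals, and the gluing construction are as in [SS]. Exponential integrating factors are standard; see [CHJ, HHM]. Lemma 3 follows Krylov [Kr]. Section 5 uses random partitions of the kind used in [Ka], and obtains continuity from moments of derivatives in the spirit of [Li, CL].

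## 2. Preliminaries

**Notation.** Complete the linear span of the martingales $M^i(\cdot,x)$ in the norm $(\mathbf E N_1^2)^{1/2}$. This gives a Hilbert space of continuous martingales with $[N,N']_t=t\,\mathbf E N_1N_1'$, which is separable because $a$ is continuous. By Lévy's theorem, an orthonormal basis is a finite or infinite sequence $W=(W^k)$ of independent Brownian motions. Expanding $M(t,x)=\sigma(x)W_t$ turns (1) into
$$dX=b(X)\,dt+\sigma(X)\,dW,$$
with $\sigma$ continuous in the Hilbert–Schmidt norm $|\cdot|$. Put $p=\mu+2$ and define a norm by $\|S\|_\mu^2=|S|^2+\mu\|S\|^2$. Then
$$Q(x,y)=2\langle b(x)-b(y),x-y\rangle+\|\sigma(x)-\sigma(y)\|_\mu^2 .$$

**Kolmogorov's criterion** (see [KU, Theorem 1.1]). Let $(\xi_z)$ be random elements of a complete separable metric space with metric $\rho$. Suppose the index set is a bounded metric space that can be covered by $O(\varepsilon^{-n})$ balls of radius $\varepsilon$. If $\|\rho(\xi_z,\xi_{z'})\|_{L^q}\le C\operatorname{dist}(z,z')$ for some $q>n$, then $\xi$ has a version that is Hölder continuous of every order less than $1-n/q$.

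**Lemma 1.** Suppose that, from a stopping time $\tau$ on, $dD=\beta\,dt+\Sigma\,dW$ and
$$2\langle D,\beta\rangle+\|\Sigma\|_\mu^2\le\kappa|D|^2,$$
where $\kappa\ge0$ is progressive and locally integrable. Put $U_t=|D_t|\exp(-\frac12\int_\tau^t\kappa_u\,du)$. Then $U^p$ is a nonnegative local supermartingale, and for $0<r<p$,
$$\mathbf E\Big[\sup_{t\ge\tau}U_t^r\,\Big|\,\mathcal F_\tau\Big]\le\frac p{p-r}\,|D_\tau|^r\qquad\text{on }\{\tau<\infty\}. \tag{2}$$

*Proof.* Since $p\ge2$, Itô's formula applies to $|D|^p$. Its drift is
$$\tfrac p2|D|^{p-2}\Big(2\langle D,\beta\rangle+|\Sigma|^2+(p-2)\frac{|\Sigma^{\top}D|^2}{|D|^2}\Big)\le\tfrac p2\,\kappa|D|^p,$$
where $0/0=0$. This proves the first claim. The maximal inequality then gives $\mathbf P(\sup U\ge\lambda\mid\mathcal F_\tau)\le1\wedge(|D_\tau|/\lambda)^p$. Integrate against $r\lambda^{r-1}d\lambda$. ∎

By (H), the lemma applies to the difference of two solutions $X,Y$, possibly stopped, with $\kappa=f(|X|\vee|Y|)$. The case $D_\tau=0$ gives pathwise uniqueness. Pathwise uniqueness implies uniqueness in law (Yamada–Watanabe; see [Ku]), so the law of $(X^{s,x}_{s+t})_{t\ge0}$ does not depend on $s$.

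## 3. Proof of Theorem A

Fix $q<r<p$, with $q>d$ in case (a) and $q>d+2$ in case (b). Define $m$, $\delta$ and the intervals $I_k$ by
$$\frac1q=\frac1r+\frac1m,\qquad \delta=t_0\wedge\frac{2\gamma}m,\qquad I_k=[k\delta,(k+1)\delta].$$
Set $X^{s,x}_t=x$ for $t\le s$. Give $C(I_k,\mathbb R^d)$ the complete metric $\rho(w,w')=1\wedge\sup_{I_k}|w-w'|$.

**Step 1: the estimate.** We claim that for $s,s'\in I_k$ and $|x|,|y|\le R$,
$$\big\|\rho(X^{s,x},X^{s',y})\big\|_{L^q}\le C_R\big(|x-y|+|s-s'|^{1/2}\big). \tag{3}$$

Let $s\le s'$, $D=X^{s,x}-X^{s',y}$ and $\Delta=\sup_{t\le s'}|D_t|$. Then
$$1\wedge\Delta\le|x-y|+1\wedge\sup_{s\le t\le s'}|X^{s,x}_t-x| .$$
The last term is unchanged if $X^{s,x}$ is stopped on leaving the unit ball around $x$, where the coefficients are bounded. The Burkholder–Davis–Gundy inequality therefore gives
$$\|1\wedge\Delta\|_{L^r}\le C_R\big(|x-y|+|s-s'|^{1/2}\big).$$

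Apply Lemma 1 from time $s'$, and put $V=\Delta\vee\sup_{t\ge s'}U_t$ and $A=\frac12\int_{s'}^{(k+1)\delta}\kappa_t\,dt$. Then
$$\rho(X^{s,x},X^{s',y})\le(1\wedge V)\,e^{A}.$$
By (2), $\mathbf E[(1\wedge V)^r\mid\mathcal F_{s'}]\le 1\wedge C\Delta^r$, so $\|1\wedge V\|_{L^r}\le C\|1\wedge\Delta\|_{L^r}$. By Jensen's inequality, the choice of $\delta$, and (E),
$$\mathbf E\,e^{mA}\le\sup_{s'\le t\le(k+1)\delta}\mathbf E\Big[e^{\gamma f(|X_t^{s,x}|)}+e^{\gamma f(|X_t^{s',y}|)}\Big]\le C_R .$$
Hölder's inequality now gives (3).

**Step 2: continuity and the flow identity.** Apply Kolmogorov's criterion to (3), for each integer $R$. In case (a), fix $s=k\delta$, so that $n=d$. In case (b), let $s$ vary and use the distance $|x-y|+|s-s'|^{1/2}$, so that $n=d+2$. On each $I_k$ we obtain a version $\varphi^k_{s,t}(x)$ that is jointly continuous in its free variables. Outside one null set, $\varphi^k_{s,s}=\mathrm{id}$ for all these $s$.

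To compose these maps we use the following fact.

> **(S)** If $\Psi_t(x)$, $u\le t\le v$, is a version of $X^{u,x}_t$ continuous in $(t,x)$, then every solution $Y$ on $[u,v]$ satisfies $Y=\Psi(Y_u)$ almost surely.

Indeed, $\Psi(\xi)$ solves (1) if $\xi$ is $\mathcal F_u$-measurable and takes countably many values. Choose such $\xi_n\to Y_u$. The paths $\Psi(\xi_n)$ converge uniformly to $\Psi(Y_u)$, so the integrals in (1) converge in probability. Thus $\Psi(Y_u)$ is a solution, and uniqueness gives (S).

Let $\pi_k(t)$ be the point of $I_k$ nearest to $t$, and define
$$\varphi_{s,t}=\cdots\circ\varphi^1_{\pi_1(s),\pi_1(t)}\circ\varphi^0_{\pi_0(s),\pi_0(t)},$$
with $s=0$ in case (a). All factors with $k\delta\ge t$ are the identity, so $\varphi$ is jointly continuous. By (S), applied to each factor in turn, $\varphi_{s,\cdot}(x)$ is a version of $X^{s,x}$. This proves strong completeness.

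In case (b), (S) also gives $\varphi_{s,u}(x)=\varphi_{t,u}(\varphi_{s,t}(x))$ almost surely for all rational $s\le t\le u$ and $x$. By continuity, this holds for all arguments outside one null set. Setting $\varphi=\mathrm{id}$ on the exceptional set proves (b).

**Step 3: the Hölder exponent.** Let $\varphi$ be a continuous version, let $N>R$, and put
$$\tau_N=\inf\Big\{t:\max_{|x|\le R}|\varphi_{0,t}(x)|\ge N\Big\}.$$
Lemma 1 with $\kappa=f(N)$ gives
$$\mathbf E\sup_{t\le T}|\varphi_{0,t\wedge\tau_N}(x)-\varphi_{0,t\wedge\tau_N}(y)|^r\le C|x-y|^r\qquad(|x|,|y|\le R).$$
By Kolmogorov's criterion, the stopped paths depend on $x$ in a Hölder continuous way, of order $1-d/q<1-d/r$. By continuity of $\varphi$, we have $\tau_N>T$ for large $N$. This completes (a). ∎

## 4. Proof of Theorem B

Call an equation *tame* if its coefficients are continuous and compactly supported, and $Q(x,y)\le K|x-y|^2$ for some constant $K>0$ and all $x,y$. The three lemmas of this section hold for every $\mu\ge0$.

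**Lemma 2 (cut-off).** Let $\chi(x)=1\wedge(|x|-N)^+$ and $c=1-\chi^2$. The equation with coefficients $(cb,c\sigma)$ is tame.

*Proof.* By symmetry assume $c(x)\le c(y)$. We may also assume $c(y)>0$, so that $|y|<N+1$. Put $\lambda=c(y)-c(x)$; then $0\le\lambda\le2\chi(x)|x-y|$. For $g=b$ or $\sigma$,
$$(cg)(x)-(cg)(y)=c(x)\big(g(x)-g(y)\big)-\lambda g(y).$$
Since $c(x)+\chi(x)^2=1$, the triangle and Cauchy–Schwarz inequalities give
$$\|(c\sigma)(x)-(c\sigma)(y)\|_\mu^2\le c(x)\|\sigma(x)-\sigma(y)\|_\mu^2+4\|\sigma(y)\|_\mu^2|x-y|^2 .$$
So the new $Q$ is at most $c(x)Q(x,y)+4(|b(y)|+\|\sigma(y)\|_\mu^2)|x-y|^2$. Finally, $c(x)Q(x,y)\le f(N+1)|x-y|^2$. ∎

Call Itô processes $dY^n=\beta^n dt+\Sigma^n dW$, all with $Y^n_s=x$, *approximate solutions* if the errors
$$e^n=|\beta^n-b(Y^n)|+|\Sigma^n-\sigma(Y^n)|$$
are uniformly bounded and $\mathbf E\int_s^Te^n_t\,dt\to0$ for every $T$.

**Lemma 3 (existence).** For a tame equation, approximate solutions converge to a solution, locally uniformly in probability. In particular, tame equations have global solutions.

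*Proof.* For $D=Y^n-Y^m$, the drift of $|D|^2$ is at most $(K+1)|D|^2+C(e^n+e^m)$. Stop $\exp(-(K+1)t)|D_t|^2$ at time $T$ or when $|D|$ reaches $\eta$. Taking expectations gives
$$\eta^2\,\mathbf P\Big(\sup_{s\le t\le T}|D_t|\ge\eta\Big)\le C_T\,\mathbf E\int_s^T(e^n_t+e^m_t)\,dt\longrightarrow0 .$$
So $Y^n$ has a continuous adapted limit $Y$. It is a solution, because $\beta^n\to b(Y)$ and $\Sigma^n\to\sigma(Y)$ boundedly in measure. The Euler schemes with step $1/n$ are approximate solutions, since $b$ and $\sigma$ are bounded and uniformly continuous. ∎

**Lemma 4 (gluing).** If, for each $N\in\mathbb N$, the equation of Lemma 2 has a global semiflow $\Phi^N$, then (1) has a local semiflow.

*Proof.* The set $O_N=\{(s,t,x):\max_{s\le u\le t}|\Phi^N_{s,u}(x)|<N\}$ is open in $\{0\le s\le t\}\times\mathbb R^d$. The $N$th cut-off does not change the coefficients on $\{|x|\le N\}$. By uniqueness up to exit times, almost surely $\Phi^{N+1}=\Phi^N$ at the rational points of $O_N$, and hence on all of $O_N$. On the exceptional null set, replace every $\Phi^N$ by the identity. Then $O_N\subset O_{N+1}$.

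Define $\varphi=\Phi^N$ on $O_N$, and define $\Theta$ by $\bigcup_NO_N=\{s\le t<\Theta(s,x)\}$. Thus $\Theta(s,x)$ is an increasing limit of exit times, and $\varphi_{s,\cdot}(x)$ solves (1) before that time. Uniqueness follows from Lemma 1.

Properties 1 and 2 follow from the openness of the $O_N$. Property 3 holds because $(s,u,x)\in O_N$ if and only if both $(s,t,x)$ and $(t,u,\Phi^N_{s,t}(x))$ lie in $O_N$. In particular,
$$\Theta(t,\varphi_{s,t}(x))=\Theta(s,x)\qquad\text{for }s\le t<\Theta(s,x). \tag{4}$$
If property 4 failed, then $\varphi_{s,t_i}(x)\to y$ along some sequence $t_i\uparrow\zeta=\Theta(s,x)<\infty$. Then (4) and lower semicontinuity would give $\Theta(\zeta,y)\le\zeta$, which is impossible. ∎

*Proof of Theorem B.* By Lemmas 2 and 3, each cut-off equation satisfies (H) and (E) with constant $f$. Apply Theorem A(b) and Lemma 4. ∎

## 5. Proof of Theorem C

Now assume only that $p=\mu+2>d$, and fix $q\in(d,p)$. In Section 3 the initial time cost two dimensions in Kolmogorov's criterion. The next lemma handles all initial times at once.

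**Lemma 5.** Let $J$ be a continuous adapted process of invertible $d\times d$ matrices with $J_0=I$ and $dJ=GJ\,dt+\sum_{k\le n}S^kJ\,dW^k$. Suppose $G$ and the $S^k$ are bounded and progressive, and that for some $K\ge0$,
$$2\langle v,Gv\rangle+\|(S^1v,\dots,S^nv)\|_\mu^2\le K|v|^2\qquad\text{for all }v\in\mathbb R^d. \tag{5}$$
Then
$$\mathbf E\sup_{0\le s\le t\le T}|\det J_s|\,\|J_tJ_s^{-1}\|^q\le C(d,p,q)\,e^{qKT/2}.$$

*Proof.* Replacing $J_t$ by $e^{-Kt/2}J_t$, we may assume $K=0$. For a matrix $Y$ with columns $Ye_i$, Hadamard's inequality and the weighted arithmetic–geometric mean inequality give
$$|\det Y|\le\prod_{i=1}^d|Ye_i|\le g(Y):=1-\frac dp+\frac1p\sum_{i=1}^d|Ye_i|^p .$$
Since $p>d$, equality holds throughout only if $Y$ is orthogonal. The set $\Gamma=\{Y:\|Y\|\vee\|Y^{-1}\|=2\}$ is compact and contains no orthogonal matrix. Hence $|\det Y|\le\theta g(Y)$ on $\Gamma$, for some $\theta=\theta(d,p)<1$.

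Let $\tau_0=0$. Put $Y^j_t=J_tJ_{\tau_j}^{-1}$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $Y^j$ hits $\Gamma$. Since $J$ is continuous and invertible, $\tau_j\to\infty$. Let $w_j=|\det J_{\tau_j}|$ if $\tau_j<\infty$, and $w_j=0$ otherwise.

Lemma 1 applies to each column of $Y^j$ with $\kappa=0$. So $g(Y^j)$ is a nonnegative supermartingale starting from $1$ at time $\tau_j$. Optional stopping gives $\mathbf Ew_{j+1}\le\theta\,\mathbf Ew_j$, and hence $\mathbf Ew_j\le\theta^j$.

If $\tau_j\le s<\tau_{j+1}$ and $t\ge s$, then $J_s=Y_s^jJ_{\tau_j}$ and $J_tJ_s^{-1}=Y^j_t(Y^j_s)^{-1}$. Therefore
$$|\det J_s|\,\|J_tJ_s^{-1}\|^q\le2^{d+q}\,w_j\sup_{u\ge\tau_j}\|Y^j_u\|^q .$$
By (2), the right side has expectation at most $C\theta^j$. Sum over $j$. ∎

**Proposition 6.** If $\mu>d-2$, every tame equation has a global semiflow.

*Proof.* **Smoothing.** Convolve $b$ and $\sigma$ with a smooth probability density supported in $\{|x|\le1/n\}$, and set all columns of $\sigma$ after the $n$th to zero. The resulting $b_n,\sigma_n$ are smooth and supported in a fixed closed ball $B$. They converge uniformly to $b,\sigma$, by uniform continuity and Dini's theorem.

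The function $\|\cdot\|_\mu^2$ is convex and does not increase when columns are set to zero. So $(b_n,\sigma_n)$ still satisfies $Q(x,y)\le K|x-y|^2$. Letting $y\to x$ shows that the derivatives $Db_n(x)$ and $D\sigma_n^k(x)$ satisfy (5), where $\sigma_n^k$ is the $k$th column.

**An Euler scheme of diffeomorphisms.** Fix $n$ and $h>0$. Let $u_0=0$, and let $u_{j+1}$ be the first $t>u_j$ with
$$t-u_j+\sum_{k\le n}|W^k_t-W^k_{u_j}|=h.$$
By continuity of $W$, $u_j\to\infty$. Put $Z_0=\mathrm{id}$, and for $u_j<t\le u_{j+1}$ put
$$Z_t=F_t\circ Z_{u_j},\qquad F_t(z)=z+b_n(z)(t-u_j)+\sigma_n(z)(W_t-W_{u_j}).$$
For every $\omega$, $\|F_t-\mathrm{id}\|_{C^1}\le C_nh$. Require $C_nh\le1/(2n)$. Then $F_t$ and $Z_t$ are diffeomorphisms of $\mathbb R^d$. They fix every point outside $B$, and so map $B$ onto itself. The maps
$$\varphi^n_{s,t}=Z_t\circ Z_s^{-1}$$
are jointly continuous and satisfy the flow identity exactly.

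For fixed $(s,x)$, the process $\varphi^n_{s,\cdot}(x)$ is an Itô process. Its coefficients are $b_n$ and $\sigma_n$ evaluated at $Z_{u_j}(Z_s^{-1}(x))$, a point within $C_nh$ of its current position. These processes are therefore approximate solutions.

For fixed $y$, put $J_t=DZ_t(y)$ and $z=Z_{u_j}(y)$. On $(u_j,u_{j+1}]$ we have $J_t=DF_t(z)J_{u_j}$, so
$$dJ_t=\Big(Db_n(z)\,dt+\sum_{k\le n}D\sigma^k_n(z)\,dW^k_t\Big)DF_t(z)^{-1}J_t .$$
As $h\to0$, $DF_t(z)^{-1}\to I$ uniformly in $(t,z,\omega)$. We can therefore fix $h=h_n$ so small that the coefficients of this equation satisfy (5) with $K+1$ in place of $K$.

**A uniform Hölder bound.** The substitution $x=Z_s(y)$ gives
$$\int_B\|D\varphi^n_{s,t}(x)\|^q\,dx=\int_B\|J_t(y)J_s(y)^{-1}\|^q\,|\det J_s(y)|\,dy .$$
By Lemma 5, the supremum of this integral over $s\le t\le T$ has expectation bounded independently of $n$.

Put $\alpha=1-d/q$. Morrey's inequality [E, §5.6] states that $|\psi(x)-\psi(x')|\le C\|D\psi\|_{L^q(B)}|x-x'|^\alpha$ for $\psi\in C^1(B)$ and $x,x'\in B$. So there are random variables $H_n$ with $\sup_n\mathbf EH_n^q<\infty$ such that
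$$|\varphi^n_{s,t}(x)-\varphi^n_{s,t}(x')|\le H_n|x-x'|^\alpha\qquad(s\le t\le T,\ x,x'\in B). \tag{6}$$

**Convergence.** Let $\varepsilon_{nm}=\sup_{t\le T,\,y\in B}|\varphi^n_{0,t}(y)-\varphi^m_{0,t}(y)|$. By (6), restricting $y$ to a finite $\eta$-net of $B$ changes this supremum by at most $(H_n+H_m)\eta^\alpha$. Lemma 3, applied at the points of the net, therefore shows that $\varepsilon_{nm}\to0$ in probability.

Given $s\le t\le T$ and $x\in B$, write $x=\varphi^n_{0,s}(y)$ and put $x'=\varphi^m_{0,s}(y)$. Then
$$|\varphi^n_{s,t}(x)-\varphi^m_{s,t}(x)|\le|\varphi^n_{0,t}(y)-\varphi^m_{0,t}(y)|+|\varphi^m_{s,t}(x')-\varphi^m_{s,t}(x)|\le\varepsilon_{nm}+H_m\varepsilon_{nm}^\alpha .$$
Outside $B$ both maps are the identity. Hence a subsequence of $(\varphi^n)$ converges almost surely, uniformly on $\{s\le t\le T\}\times\mathbb R^d$ for every $T$. The limit is continuous and inherits the flow identity. By Lemma 3 it is a version of the solutions. Define it to be the identity on the exceptional null set. ∎

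*Proof of Theorem C.* Lemma 2, Proposition 6 and Lemma 4 give a local semiflow.

Now assume (E), and fix a rational $s\ge0$. Theorem A(a), started at time $s$, gives a continuous version $\Psi$ of $X^{s,x}$. Almost surely, for all $N$ and all rational $x$, the paths $\Psi(x)$ and $\Phi^N_{s,\cdot}(x)$ agree until they leave the ball of radius $N$. Given $T$ and $R$, choose $N$ so that $|\Psi|\le N-1$ on $[s,T]\times\{|x|\le R\}$. By continuity, $\Phi^N_{s,\cdot}=\Psi$ on this set, so $\Theta(s,x)>T$ for $|x|\le R$.

Thus, almost surely, $\Theta(s,x)=\infty$ for all rational $s$ and all $x$. For arbitrary $s$, choose a rational $t\in[s,\Theta(s,x))$ and use (4), as in [SS]. After redefinition on a null set, the semiflow is global. ∎
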